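\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Thicket Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the thicket shatter function of a set system is either $2^n$ or eventually equal to a polynomial. We determine which polynomials occur, and identify the leading coefficient with Shelah's local degree counted with multiplicities. The shatter functions attached to op-rank turn out to be eventually exponential polynomials, and we find all their possible orders of growth.
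\end{abstract}
\maketitle

\section{Introduction}

The \emph{thicket shatter function} $\rho(n)$ of a set system counts how many of its sets can be told apart by $n$ adaptive membership queries. Bhaskar \cite{Bha} proved that it is either $2^n$ or at most $\chi(n,k)=\sum_{i\le k}\binom ni$, where $k$ is the \emph{thicket}, or \emph{Littlestone, dimension}. His main theorem identifies its exponent of growth, the \emph{thicket density}, with Shelah's local $\omega$-rank $d$, and the proof gives $\rho(n)=\Theta(n^d)$.\footnote{The integrality of the exponent is credited in \cite{Bha} to unpublished work of Freitag and Mubayi, with another proof by Berkowitz.} He asked what else $\rho$ records, singling out its leading coefficient, and which densities arise for the op-ranks of Guingona and Hill \cite{GH}.

Subsequent work has concerned upper bounds in terms of dimension. Chase and Freitag \cite{CF} and Walker \cite{Wal} found common proofs of the thicket and classical Sauer--Shelah lemmas, and extended them to trees of higher arity. Ghazi et al.\ \cite{GGKM} compared the thicket lemma with the covering bound of Rakhlin, Sridharan, and Tewari \cite{RST}, and Guingona et al.\ \cite{GKNS} gave families of zero sets that attain it.

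Here we determine the eventual form of $\rho$ exactly. For a nonempty set system of finite dimension, there are integers $m_0>m_1>\dots>m_d\ge1$ such that
\begin{equation}\label{eq:poly}
\rho(n)=\sum_{i=0}^{d}\left[\binom{n}{i+1}-\binom{n-m_i}{i+1}\right]
\end{equation}
for all large $n$, and every such sequence occurs (Theorem \ref{thm:poly}). This follows from the optimal bound on $\rho(n+1)$ in terms of $\rho(n)$, which contains the thicket Sauer--Shelah lemma as a special case (Theorem \ref{thm:growth}). The leading coefficient is $m_d/d!$, and $m_d$ counts the types of maximal rank with certain multiplicities (Theorem \ref{thm:mult}). For the points of a projective variety, queried by hyperplanes, $m_d$ is the degree of the variety.

We then drop the hypothesis of finite dimension and let queries be asked $s$ at a time. The resulting $\mathrm{op}_s$ shatter function is eventually of the form $\sum_jP_j(n)j^n$ with polynomials $P_j$, so it is asymptotic to $Cn^kb^n$ for integers $b$ and $k$ (Theorem \ref{thm:op}). We list the pairs $(b,k)$ that occur (Theorem \ref{thm:spectrum}). Together, these results answer both of Bhaskar's questions.

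Our model is Macaulay's work on Hilbert functions \cite{Mac}, where a one-step growth bound likewise leads to a list of polynomials resembling \eqref{eq:poly}. The combinatorial input is Harper's isoperimetric theorem \cite{Har}. The closest precedent for our growth bound is the solution, by Danh and Daykin \cite{DD} and Ahlswede and Cai \cite{AC}, of the shadow problem for deleting a letter from binary words. That problem has the same extremal order and a very similar recursion. For op-rank we use Kruskal's theorem \cite{Kru}, through a decomposition of classes of trees in the spirit of Goubault-Larrecq and Schmitz \cite{GS}.

\subsection*{Organization of this paper}
Sections \ref{sec:trees} and \ref{sec:order} contain the definitions and the extremal examples. Section \ref{sec:poly} proves the growth bound and \eqref{eq:poly}, Section \ref{sec:mult} treats the leading coefficient, and Section \ref{sec:op} treats op-rank.

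\section{Labeled trees}\label{sec:trees}

A \emph{set system} $(X,\cF)$ consists of a nonempty set $X$ and a family $\cF$ of its subsets. For $x\in X$, we write $\cF_x$ and $\cF_{\bar x}$ for the members of $\cF$ that contain and omit $x$. We let $[n]=\{1,\dots,n\}$, and we let $Q_n$ be the power set of $[n]$.

\begin{defn}
Label the non-leaves of the complete binary tree of depth $n$ by elements of $X$. A set $F$ \emph{solves} the leaf reached from the root by turning left at the labels in $F$ and right at the others. The \emph{thicket shatter function} $\rho_\cF(n)$ is the greatest number of leaves solved by members of $\cF$, over all labelings. The \emph{dimension} of $\cF$ is the supremum of those $n$ with $\rho_\cF(n)=2^n$, or $-1$ if $\cF$ is empty.
\end{defn}

\begin{rem}\label{rem:basic}
We use the following immediate facts freely. The value $\rho_\cF(0)$ is $1$ unless $\cF$ is empty, and
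\begin{equation}\label{eq:rec}
\rho_\cF(n+1)=\max_{x\in X}\big(\rho_{\cF_x}(n)+\rho_{\cF_{\bar x}}(n)\big).
\end{equation}
The quantity $\rho_\cF(n)$ is nondecreasing in $n$ and in $\cF$, and $\rho_{\cF\cup\cG}\le\rho_\cF+\rho_\cG$. Adjoining to $X$ elements on which all members of $\cF$ agree does not change $\rho_\cF$.
\end{rem}

We also regard $(X,\cF)$ as a two-sorted structure with the relation $\in$.

\begin{defn}
A \emph{literal} is a formula $x\in\F$ or $x\notin\F$, with parameter $x\in X$ and variable $\F$. A \emph{finite type} $p$ is a finite conjunction of literals, and $\rho_p$ is the thicket shatter function of the subfamily it defines. The \emph{local $\omega$-rank} $R$ \cite{She} is computed in a sufficiently saturated elementary extension: $R(p)\ge0$ if $p$ is satisfiable, and $R(p)\ge k+1$ if there are infinitely many pairwise contradictory finite types $p_i$ with $R(p\wedge p_i)\ge k$.
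\end{defn}

The statement $\rho_p(n)\ge a$ is first-order in the parameters of $p$, so $\rho_p$ is unchanged in elementary extensions.

\begin{fact}[Bhaskar \cite{Bha}]\label{fact:rank}
If $p$ is a satisfiable finite type, then $R(p)=\inf\{c:\rho_p(n)=O(n^c)\}$.
\end{fact}

\section{The simplicial order}\label{sec:order}

\begin{defn}
For distinct finite sets $A,B$ of positive integers, say $B<A$ in case $|B|<|A|$, or $|B|=|A|$ and $\min(A\triangle B)\in B$. Let
\[
\cI_A=\{B:B<A\},\qquad h_A(n)=|\cI_A\cap Q_n|.
\]
\end{defn}

This is a well-order, since sets of a given size are ordered lexicographically by their increasing enumerations. The map $A\mapsto h_A(n)$ is nondecreasing, and it restricts to an increasing bijection from $Q_n$ to $\{0,\dots,2^n-1\}$.

\begin{lem}\label{lem:formula}
If $A=\{m_d<\dots<m_0\}$ and $n\ge m_0$, then $h_A(n)$ is the right-hand side of \eqref{eq:poly}. This polynomial has degree $d$ and leading coefficient $m_d/d!$.
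\end{lem}

\begin{proof}
Apart from $A$, there are $\sum_{i=0}^d\binom n{i+1}$ sets of size at most $d+1$ in $Q_n$. Such a set $B$ exceeds $A$ just in case, for some $i$, it consists of $m_d,\dots,m_{i+1}$ and $i+1$ elements greater than $m_i$. This gives the formula. Its $i$-th summand has degree $i$ and leading coefficient $m_i/i!$.
\end{proof}

\begin{defn}
For $0\le a<2^n$, let $a\up n=h_A(n+1)$, where $A\in Q_n$ satisfies $h_A(n)=a$. Let $(2^n)\up n=2^{n+1}$. A \emph{Harper function} is a function $f:\N\to\N$ with $f(0)\le1$ and $f(n+1)\le f(n)\up n$ for all $n$.
\end{defn}

As $a\up n$ is nondecreasing in $a$, the pointwise maximum of any nonempty family of Harper functions is a Harper function.

\begin{lem}\label{lem:code}
Let $f$ be a Harper function.
\begin{enumerate}
\item If $A\in Q_N$ and $f(N)\le h_A(N)$, then $f(n)\le h_A(n)$ for all $n\ge N$.
\item If $A\in Q_N$ and $f(N)\ge h_A(N)$, then $f(n)\ge h_A(n)$ for all $n\le N$.
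\item Unless $f(n)=2^n$ for all $n$, there is a unique finite set $A$ such that $f(n)=h_A(n)$ for all large $n$. Moreover, $f(n)\ge h_A(n)$ for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Whenever $f(n)<2^n$, let $A_n\in Q_n$ satisfy $f(n)=h_{A_n}(n)$. Then $f(n+1)\le h_{A_n}(n+1)<2^{n+1}$, so $A_{n+1}$ is defined and $A_{n+1}\le A_n$. In (1) we have $A_n\le A_N\le A$. In (2), either $f(n)=2^n$ or $A_n\ge A_N\ge A$. In (3), the sequence $A_n$ is nonincreasing in a well-order, hence eventually constant. This gives existence and uniqueness, and the last assertion follows from (2).
\end{proof}

We call the set $A$ in (3) the \emph{code} of $f$.

\begin{defn}
A family of finite sets of positive integers is \emph{shifted} in case it is closed under taking subsets, and under replacing an element of a set by a smaller positive integer outside that set.
\end{defn}

The families $\cI_A$ and the initial segments of $Q_n$ are shifted, as is any union of shifted families.

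\begin{lem}\label{lem:shifted}
If $\cK$ is shifted, then $\rho_\cK(n)=|\cK\cap Q_n|$. In particular, $\rho_{\cI_A}=h_A$.
\end{lem}

\begin{proof}
We induct on $n$, the case $n=0$ being clear. Given $x$, both $\cK_x$ and $\cK_{\bar x}$ become shifted when we delete $x$ and renumber. Hence $\rho_{\cK_x}(n)+\rho_{\cK_{\bar x}}(n)$ counts the members of $\cK$ contained in $Y\cup\{x\}$, where $Y$ consists of the first $n$ positive integers other than $x$. If $x\le n+1$, this count is $|\cK\cap Q_{n+1}|$. If $x>n+1$, replacing $x$ by $n+1$ shows that it is no larger. Now apply \eqref{eq:rec}.
\end{proof}

\section{The thicket polynomial}\label{sec:poly}

\begin{thm}\label{thm:growth}
Every thicket shatter function satisfies $\rho(n+1)\le\rho(n)\up n$ for all $n$, and so is a Harper function.
\end{thm}

By Lemma \ref{lem:shifted}, this is sharp for every $n$ and every value of $\rho(n)$. We deduce it from an isoperimetric inequality for $\rho$. For $\cJ\subseteq Q_n$, let $\Gamma(\cJ)$ consist of the sets in $Q_n$ that differ from some member of $\cJ$ in at most one element.

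\begin{fact}[Harper \cite{Har}; see also \cite{Bol}]
If $\cJ$ is an initial segment of $Q_n$, then so is $\Gamma(\cJ)$, and $|\Gamma(\cJ)|\le|\Gamma(\cJ')|$ for every $\cJ'\subseteq Q_n$ with $|\cJ'|=|\cJ|$.
\end{fact}

Write $\gamma_n(r)=|\Gamma(\cJ)|$, where $\cJ$ is the initial segment of size $r$. This is nondecreasing in $r$. For $n\ge1$ and $0\le r_0,r_1\le2^{n-1}$, we have
\begin{equation}\label{eq:harper}
\gamma_n(r_0+r_1)\le\max\{\gamma_{n-1}(r_0),r_1\}+\max\{\gamma_{n-1}(r_1),r_0\}.
\end{equation}
Indeed, split $Q_n$ into two copies of $Q_{n-1}$, and place an initial segment $\cJ_i$ of size $r_i$ in the $i$-th copy. The neighborhood of the resulting family meets that copy in $\Gamma(\cJ_i)\cup\cJ_{1-i}$, which is a union of two initial segments.

\begin{lem}\label{lem:iso}
For every set system and every $n$, $\gamma_n\big(\rho(n+1)-\rho(n)\big)\le\rho(n)$.
\end{lem}

\begin{proof}
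Let $r=\rho(n+1)-\rho(n)$. By \eqref{eq:rec}, $\rho(n+1)=\rho_0(n)+\rho_1(n)$, where $\rho_0$ and $\rho_1$ belong to $\cF_x$ and $\cF_{\bar x}$ for some $x$. Since $\rho_{1-i}(n)\le\rho(n)$, we have $r\le\rho_i(n)$ for both $i$. This settles $n=0$, where $\gamma_0(r)=r$.

For $n\ge1$ we use induction. Let $\Delta_i=\rho_i(n)-\rho_i(n-1)$. As $\rho(n)\ge\rho_0(n-1)+\rho_1(n-1)$, we have $r\le\Delta_0+\Delta_1$. Write $r=r_0+r_1$ with integers $0\le r_i\le\Delta_i$. Then
\[
\gamma_{n-1}(r_i)\le\gamma_{n-1}(\Delta_i)\le\rho_i(n-1)\le\rho_i(n)-r_i,
\]
and also $r_{1-i}=r-r_i\le\rho_i(n)-r_i$. By \eqref{eq:harper},
\[
\gamma_n(r)\le\rho_0(n)+\rho_1(n)-r=\rho(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We may assume $\rho(n)=h_A(n)$ with $A\in Q_n$. Let $\cJ$ be the initial segment of $Q_n$ of size $\rho(n+1)-\rho(n)$. By Lemma \ref{lem:iso}, $\Gamma(\cJ)\subseteq\cI_A$. It suffices to show that $B\cup\{n+1\}<A$ for every $B\in\cJ$, for then $h_A(n+1)\ge h_A(n)+|\cJ|=\rho(n+1)$.

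Since $B<A$, we have $B\ne[n]$. Let $j=\max([n]\setminus B)$ and $C=B\cup\{j\}$. Then $C<A$, and we are done if $|C|<|A|$. Otherwise $|C|=|A|$, and $i=\min(A\triangle C)$ lies in $C$. As $C$ contains $j,\dots,n$, the inequality $i\ge j$ would force $A\subseteq C$, which is impossible. So $i<j$. The set $B\cup\{n+1\}$ has the size of $C$ and agrees with $C$ below $j$, so it too precedes $A$.
\end{proof}

\begin{rem}
If the dimension is at most $k$, then $\rho(k+1)\le2^{k+1}-1=h_{[k+1]}(k+1)$. Lemma \ref{lem:code}(1) gives $\rho(n)\le h_{[k+1]}(n)=\chi(n,k)$ for $n>k$, which is the thicket Sauer--Shelah lemma. Every other value of $\rho$ gives a sharp bound of its own. For instance, taking $A=\{2,3\}$, we see that $\rho(3)\le6$ implies $\rho(n)\le2n$ for all $n\ge3$.
\end{rem}

\begin{thm}\label{thm:poly}
Let $(X,\cF)$ be a nonempty set system of finite dimension, and let $d$ be its local $\omega$-rank. There are unique integers $m_0>\dots>m_d\ge1$ such that, for all large $n$,
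\[
\rho(n)=\sum_{i=0}^{d}\left[\binom{n}{i+1}-\binom{n-m_i}{i+1}\right].
\]
The inequality $\ge$ holds for every $n\ge m_0$. Conversely, every nonempty, strictly decreasing sequence of positive integers arises from some set system.
\end{thm}

\begin{proof}
By Theorem \ref{thm:growth} and Lemma \ref{lem:code}(3), $\rho$ has a code $A$, which is nonempty since $\rho\ge1$. Lemma \ref{lem:formula} gives the formula and the inequality, and Fact \ref{fact:rank} shows that $|A|-1=d$. For the converse, take $\cF=\cI_A$.
\end{proof}

We call this polynomial the \emph{thicket polynomial} of $(X,\cF)$. Theorem \ref{thm:growth} also has a converse covering all $n$ at once. It is exact for classes of set systems, and holds up to an absolute constant for a single one.

\begin{thm}\label{thm:classes}
A function $f:\N\to\N$ is the pointwise maximum of the thicket shatter functions of a nonempty class of set systems if and only if it is a nondecreasing Harper function. For every such $f$, there is a single set system with $f/2\le\rho\le3f$.
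\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm:growth}. Conversely, let $\cK_n$ be the initial segment of $Q_n$ of size $f(n)$. The inequality $f(n+1)\le f(n)\up n$ gives $\cK_{n+1}\cap Q_n\subseteq\cK_n$, and hence $\cK_m\cap Q_n\subseteq\cK_n$ for $m\ge n$. For $m\le n$, we have $|\cK_m|\le f(n)$. By Lemma \ref{lem:shifted}, $\max_m\rho_{\cK_m}(n)=f(n)$.

For the last assertion we may assume $f(0)=1$, as otherwise $f=0$. For each $j\ge0$ with $2^j\le\sup f$, let $n_j$ be least with $f(n_j)\ge2^j$, and let $\cJ_j$ consist of the first $2^j$ members of $\cK_{n_j}$. The union $\cK$ of the $\cJ_j$ is shifted. Suppose $2^j\le f(n)<2^{j+1}$. Then $\cJ_j\subseteq Q_n$, while $\cJ_i\cap Q_n\subseteq\cK_n$ for $i>j$. Therefore
\[
f(n)/2\le2^j\le|\cK\cap Q_n|\le f(n)+\sum_{i\le j}2^i\le3f(n).\qedhere
\]
\end{proof}

\subsubsection*{Limits of the analogy}
Hilbert functions suggest two further statements. Following Macaulay, one might expect every thicket shatter function to come from a shifted family. Following Gotzmann \cite{Got}, one might expect the polynomial to bound the point from which it agrees with $\rho$. Both are false.

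\begin{thm}\label{thm:irregular}
For every $M\ge9$, there is a set system of dimension at most $5$ whose thicket polynomial is $P(n)=n^2+c$ with $|c|\le4$, but for which $\rho(M)>P(M)$. No shifted family has this thicket shatter function.
\end{thm}

\begin{proof}
We describe $\cF$ as an abstract set, and each $x\in X$ by the subset $\cF_x$. Let $\cF$ be the disjoint union of countably infinite blocks $L,G_0,G_1,\dots$ and a block $H$ of size $2M$. Partition $H$ and each $G_i$ into pairs. The sets $\cF_x$ are all singletons, these pairs, the blocks $G_i$ with $i\ge1$, and the two \emph{special} sets $G_0\cup H$ and $G_0\cup L$. Only singletons and pairs split a block, so \eqref{eq:rec} gives
\[
\rho_{G_i}(m)=g(m):=\max\{1,2m\},\quad\rho_H(m)=\min\{g(m),2M\},\quad\rho_L(m)=m+1.
\]
All three are at most $g(m)$. Fix $n\ge3$, and put $u(n)=\max\{n,2\min\{n,M\}\}$.

In a labeled tree of depth $n$, follow the rightmost branch. The left subtree of depth $m$ hanging from it has at most $g(m)$ solved leaves, since their solutions lie in one block. The only exception occurs at the first special label on the branch, where the bound is $g(m)+u(n)$. Hence
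\[
\rho(n)\le1+\sum_{m<n}g(m)+u(n)=n^2-n+u(n)+2.
\]
For a lower bound, label the root by one special set, its left child by the other, and the rest of the rightmost branch by $G_1,G_2,\dots$. This gives
\begin{align*}
\rho(n)&\ge1+\sum_{m<n-1}g(m)+g(n-2)+\max\{\rho_H(n-2),\rho_L(n-2)\}\\
&\ge n^2-n+u(n)-4.
\end{align*}
Now $u(n)=n$ for $n\ge2M$, whereas $u(M)=2M$, and $\rho(6)\le44<2^6$. The first sentence follows.

Suppose that $\rho=\rho_\cK$ with $\cK$ shifted. Then $\Delta(n)=\rho(n+1)-\rho(n)$ is the size of the shifted family $\cL_n=\{B\in Q_n:B\cup\{n+1\}\in\cK\}$. As $\cL_{n+1}\cap Q_n\subseteq\cL_n$, Theorem \ref{thm:growth} applied to $\cL_{n+1}$ shows that $\Delta$ is a Harper function. It is eventually $2n+1$, so its code is $\{2,4\}$, and $\Delta(n)\ge2n+1$ for all $n\ge4$. Thus $\rho-P$ is nondecreasing for $n\ge4$ and eventually zero, contradicting $\rho(M)>P(M)$.
\end{proof}

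\section{Multiplicity}\label{sec:mult}

In this section, $(X,\cF)$ has finite dimension. Passing to an elementary extension, we assume that it is sufficiently saturated.

\begin{defn}
A \emph{complete type} $q$ chooses, for each $x\in X$, one literal $q_x$ with parameter $x$, so that every finite conjunction $p$ of chosen literals is satisfiable. For such $p$ we write $p\subseteq q$. Let $R(q)=\min_{p\subseteq q}R(p)$. The \emph{multiplicity} $\mu(q)$ is defined by recursion on $d=R(q)$. If $d=0$, it is $1$. Otherwise,
\begin{equation}\label{eq:mu}
\mu(q)=\min_{p\subseteq q}\ \sup_{x\in X}\ \sum_{\substack{q'\supseteq p\wedge\neg q_x\\ R(q')=d-1}}\mu(q'),
\end{equation}
where $q'$ ranges over complete types.
\end{defn}

So $\mu(q)$ measures how much of the next rank down can be cut off by one query, arbitrarily close to $q$. Recall that Shelah's local degree $D(p)$ is the number of complete types $q\supseteq p$ with $R(q)=R(p)$.

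\begin{thm}\label{thm:mult}
Every multiplicity is a positive integer. If $p$ is a finite type of rank $d\ge0$, then
\[
\rho_p(n)=\Bigg(\sum_{q\supseteq p,\ R(q)=d}\mu(q)\Bigg)\frac{n^d}{d!}+O(n^{d-1}).
\]
In particular, $m_d\ge D(p)$, with equality just in case these multiplicities are all $1$.
\end{thm}

For the proof, let $e_d(p)=\lim_n d!\,\rho_p(n)/n^d$. By Theorem \ref{thm:poly}, this is zero, a positive integer, or infinite, according as $R(p)$ is less than, equal to, or greater than $d$. For any literal $\lambda$, we have $\rho_p(n)\le\rho_{p\wedge\lambda}(n)+\rho_{p\wedge\neg\lambda}(n)\le\rho_p(n+1)$, and therefore
\begin{equation}\label{eq:add}
e_d(p)=e_d(p\wedge\lambda)+e_d(p\wedge\neg\lambda).
\end{equation}
For a complete type $q$ of rank $d$, let $e(q)=\min_{p\subseteq q}e_d(p)$, a positive integer.

\begin{lem}\label{lem:sum}
If $R(p)\le d$, then $e_d(p)$ is the sum of $e(q)$ over the complete types $q\supseteq p$ of rank $d$.
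\end{lem}

\begin{proof}
We induct on $e_d(p)$. If it is zero, there are no such $q$. If some literal makes both terms on the right of \eqref{eq:add} positive, we apply the induction hypothesis to each. Otherwise, for each $x$ there is a unique literal $q_x$ with $e_d(p\wedge\neg q_x)=0$. By \eqref{eq:add}, $e_d(p\wedge p')=e_d(p)$ for every finite conjunction $p'$ of these literals. So they form a complete type $q\supseteq p$ of rank $d$, with $e(q)=e_d(p)$. Any other complete type containing $p$ contains some $p\wedge\neg q_x$, and has rank less than $d$.
\end{proof}

\begin{lem}\label{lem:spine}
Let $d,w\ge1$ be integers, and let $\lambda_0,\lambda_1,\dots$ be literals. If $p_i=p\wedge\lambda_0\wedge\dots\wedge\lambda_{i-1}\wedge\neg\lambda_i$ satisfies $e_{d-1}(p_i)\ge w$ for every $i$, then $e_d(p)\ge w$.
\end{lem}

\begin{proof}
The code of $\rho_{p_i}$ either has more than $d$ elements, or has $d$ elements and minimum at least $w$. So it is at least $A=\{w,\dots,w+d-1\}$, and Lemma \ref{lem:code}(3) gives $\rho_{p_i}(m)\ge h_A(m)$ for all $i$ and $m$. By \eqref{eq:rec},
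\[
\rho_p(n)\ge\sum_{i<n}\rho_{p_i}(n-1-i)\ge\sum_{m<n}h_A(m)\sim w\,\frac{n^d}{d!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By Lemma \ref{lem:sum}, it suffices to show $e(q)=\mu(q)$. We induct on $d=R(q)$. Call $p\subseteq q$ \emph{tight} if $e_d(p)=e(q)$. Extensions of a tight type within $q$ are tight, so \eqref{eq:add} gives $R(p\wedge\neg q_x)<d$ for every tight $p$ and every $x$. If $d=0$, this says that the sets satisfying $p$ agree on every $x$, so $e(q)=1$.

Let $d\ge1$. The supremum in \eqref{eq:mu} can only decrease when $p$ is extended. By induction and Lemma \ref{lem:sum}, we therefore have
\begin{equation}\label{eq:tight}
\mu(q)=\min_{p\text{ tight}}\ \sup_x\ e_{d-1}(p\wedge\neg q_x).
\end{equation}
Given a tight $p$ and a positive integer $w\le\mu(q)$, this lets us choose literals $\lambda_0,\lambda_1,\dots$ of $q$, one after another, satisfying the hypothesis of Lemma \ref{lem:spine}. Hence $e(q)\ge\mu(q)$.

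For the reverse inequality, let $p$ attain the minimum in \eqref{eq:tight}, and put
\[
g(n)=\max_x\rho_{p\wedge\neg q_x}(n).
\]
This is a Harper function bounded by $\rho_p$, so it has a code $A$. We claim that a single $x$ attains the maximum for all large $n$.

First recall why $q$ is definable. Choose $p'\subseteq q$ whose subfamily has least dimension. The two halves of that subfamily determined by $x$ cannot both retain its dimension, so $q_x$ is the unique literal with parameter $x$ that does. Consequently, the conditions
\[
\rho_{p\wedge\neg q_x}(n)\ge h_A(n)\qquad(n\in\N)
\]
are first-order in $x$, over a fixed finite set of parameters. For each large $N$, some $x$ satisfies the $N$-th condition, and then it satisfies all earlier ones by Lemma \ref{lem:code}(2). By saturation, some $x$ satisfies them all, which proves the claim.

It follows that $g(n)\le(\mu(q)+o(1))\,n^{d-1}/(d-1)!$. By \eqref{eq:rec}, $\rho_p(n+1)\le\rho_p(n)+g(n)$. Summing over $n$ gives $e(q)=e_d(p)\le\mu(q)$.
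\end{proof}

\begin{rem}
Let $V$ be a locally closed subset of complex projective space, of pure dimension $d$, whose closure has degree $\delta$. Let $X$ be the set of hyperplanes, and identify each point of $V$ with the set of hyperplanes through it. Then $\rho_V(n)\sim\delta n^d/d!$.

Indeed, $\rho_V(n)\le\delta\chi(n,d)$ by induction on $n$. By Remark \ref{rem:basic} we may take $V$ closed and irreducible. A hyperplane not containing $V$ then meets it in pure dimension $d-1$ and degree at most $\delta$, or misses it if $d=0$, and \eqref{eq:rec} applies. The lower bound is clear for $d=0$. For $d\ge1$, Bertini's theorem provides hyperplanes $H_0,H_1,\dots$ such that each $(V\cap H_i)\setminus\bigcup_{j<i}H_j$ has pure dimension $d-1$ and degree $\delta$. Induction on $d$ and Lemma \ref{lem:spine} finish the argument.

When $V$ is irreducible, its local degree is $1$, and its generic type has multiplicity $\delta$. Thus the leading coefficient is not determined by rank and local degree.
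\end{rem}

\section{Op-rank}\label{sec:op}

Fix $s\ge1$. From now on, we make no assumption on dimension. A tuple $\bar x\in X^s$ divides $\cF$ into \emph{cells} indexed by $Q_s$, where $F$ lies in the cell $\{i:x_i\in F\}$.

\begin{defn}[cf.\ \cite{CF}]
Label the non-leaves of the complete $2^s$-ary tree of depth $n$ by tuples in $X^s$. A set solves the leaf reached by following its cell at each vertex. The \emph{$\mathrm{op}_s$ shatter function} $\psi_\cF(n)$ is the greatest number of leaves solved by members of $\cF$, over all labelings.
\end{defn}

For $s=1$ this is $\rho$, while $\psi(1)$ is the classical shatter function evaluated at $s$. Remark \ref{rem:basic} carries over, with a sum over cells in \eqref{eq:rec}. Chase and Freitag proved that $\psi(n)\le\sum_{i\le k}\binom ni(2^s-1)^{n-i}$ when the $\mathrm{op}_s$-rank is $k$.

\begin{defn}
A \emph{wide tree} is a finite unordered tree that is either a leaf or has the form $(T_1,\dots,T_r)$, with $2\le r\le2^s$ and each $T_i$ a wide tree. \emph{Embedding} is defined recursively: $S\le T$ if $S$ is a leaf, or $S$ embeds in an immediate subtree of $T$, or the immediate subtrees of $S$ embed in distinct immediate subtrees of $T$. A \emph{closed class} is a nonempty class $\cA$ of wide trees that is downward closed under $\le$. Let $f_\cA(n)$ be the greatest number of leaves of a member of $\cA$ of depth at most $n$.
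\end{defn}

A nonempty family \emph{admits} a leaf, and it admits $(T_1,\dots,T_r)$ in case $r$ distinct cells of some tuple admit $T_1,\dots,T_r$ respectively. The trees admitted by a nonempty $\cF$ form a closed class $\cA$, and $\psi_\cF=f_\cA$. Indeed, the recursion for $\psi$ gives $\psi_\cF\ge f_\cA$. For the converse, keep only the branches of a labeled tree that lead to solved leaves, and suppress vertices with one child.

\begin{defn}
Let $1\le b\le2^s$ and $k\ge0$, with $k=0$ if $b=2^s$. The trees $T^0_{b,k}$ and $T^n_{1,0}$ are leaves. Otherwise, $T^{n+1}_{b,k}$ has $b$ immediate subtrees $T^n_{b,k}$, together with one more, $T^n_{b,k-1}$, if $k\ge1$.
\end{defn}

The tree $T^n_{b,k}$ has depth at most $n$, and it has $\sum_{i\le k}\binom nib^{n-i}=\Theta(n^kb^n)$ leaves. For $b=1$, it is a truncation of the $k$-branching tree that characterizes rank in \cite{Bha}.

\begin{thm}\label{thm:op}
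For every nonempty set system, there are polynomials $P_1,\dots,P_{2^s}$ with rational coefficients such that, for all large $n$,
\[
\psi(n)=\sum_{j=1}^{2^s}P_j(n)\,j^n.
\]
Moreover, $\psi(n)\sim Cn^kb^n$ for some $C>0$, where $(b,k)$ is the lexicographically greatest pair such that $T^n_{b,k}$ is admitted for all $n$.
\end{thm}

\begin{proof}
We prove this for $f=f_\cA$, where $\cA$ is any closed class. Kruskal's theorem \cite{Kru} says that finite trees are well-quasi-ordered by embedding. Hence there is no infinite descending chain of closed classes, and we may assume the result for all closed classes properly contained in $\cA$. We may also assume that $\cA$ contains more than the leaf.

Let $\cE$ be the $\mathbb Q$-vector space of functions $\N\to\mathbb Q$ that eventually have the displayed form. Each member of $\cE$ eventually has constant sign, so $\cE$ is closed under finite maxima.

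Fix $2\le r\le2^s$. The tuples in $\cA^r$ that form a tree outside $\cA$ are an upward closed subset of a well-quasi-order, so they are generated by finitely many tuples $(S^j_1,\dots,S^j_r)$. Thus $(T_1,\dots,T_r)\in\cA$ just in case all $T_i\in\cA$ and, for each $j$, some $i$ has $S^j_i\not\le T_i$. Distributing over the choices of $i$, we write this set of tuples as a finite union of \emph{boxes} $\cA_1\times\dots\times\cA_r$, whose factors are closed subclasses of $\cA$. Enumerate the boxes for all $r$. Then
\begin{equation}\label{eq:bellman}
f(n+1)=\Phi_n(f(n)),\qquad\text{where }\Phi_n(t)=\max_j\big(c_jt+g_j(n)\big).
\end{equation}
Here $c_j$ is the number of factors of the $j$-th box that equal $\cA$, and $g_j\in\cE$ is the sum of $f_\cB$ over its other factors $\cB$.

We claim that for every $u\in\cE$, either $f\ge u$ eventually or $f\le u$ eventually. The function $\Phi_n(u(n))-u(n+1)$ lies in $\cE$. Suppose it is eventually nonnegative. Since $\Phi_n$ is nondecreasing, $f(n)\ge u(n)$ then implies $f(n+1)\ge u(n+1)$ for large $n$, and the claim follows. The other case is symmetric.

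Apply the claim to $u=(g_j-g_i)/(c_i-c_j)$ whenever $c_i\ne c_j$. It follows that any two of the functions $c_jf+g_j$ are eventually comparable. So a single box attains the maximum in \eqref{eq:bellman} for all large $n$, say
\[
f(n+1)=cf(n)+g(n).
\]
This is a linear recurrence with $c\in\{0,\dots,2^s\}$ and $g\in\cE$, so $f\in\cE$. As $f\ge1$, we have $f(n)\sim Cn^kb^n$ for some $C>0$ and some pair $(b,k)$, which we call the \emph{order} of $f$. If $b=2^s$ then $k=0$, because $f(n)\le2^{sn}$.

Counting leaves shows that no greater pair has all of its trees in $\cA$. It remains to show that $T^n_{b,k}\in\cA$ for all $n$. This is trivial if $(b,k)=(1,0)$, and it holds by induction if some factor $\cB\ne\cA$ of our box has order $(b,k)$. Otherwise $g=o(f)$, so $c=b$. If $k\ge1$, then $g(n)=f(n+1)-bf(n)$ has order $(b,k-1)$. In that case some factor $\cB$ has this order, and contains every $T^n_{b,k-1}$. Whether or not $k\ge1$, we now induct on $n$. Put $T^n_{b,k}$ in the $b$ factors equal to $\cA$, put $T^n_{b,k-1}$ in $\cB$ if $k\ge1$, and put leaves in the remaining factors. The resulting member of $\cA$ embeds $T^{n+1}_{b,k}$.
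\end{proof}

The exponent $k$ plays the role of density, and it is always an integer. It is otherwise unrestricted when $b<2^s$, but the possible bases $b$ have gaps.

\begin{thm}\label{thm:spectrum}
A pair $(b,k)$ of nonnegative integers is the order of an $\mathrm{op}_s$ shatter function if and only if
\begin{equation}\label{eq:bases}
b\in\{1\}\cup\big\{2s+1-\lceil s/r\rceil:1\le r\le s\big\}\cup\{2s,2s+1,\dots,2^s\},
\end{equation}
and $k=0$ in case $b=2^s$.
\end{thm}

For example, when $s=4$ the bases are $1$, $5$, and $7,\dots,16$. The theorem is the conjunction of the next three lemmas. For $\cK\subseteq Q_s$ and $U\subseteq[s]$, let $\tr_\cK(U)=|\{K\cap U:K\in\cK\}|$.

\begin{defn}
A nonempty family $\cK\subseteq Q_s$ is \emph{balanced} in case
\begin{equation}\label{eq:bal}
1+\sum_i\big(\tr_\cK(U_i)-1\big)\le|\cK|
\end{equation}
for every finite sequence of sets $U_i\subseteq[s]$ with $\sum_i|U_i|\le s$. The $U_i$ may overlap or repeat.
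\end{defn}

Alon \cite{Alo} and Frankl \cite{Fra} showed that for every $\cK\subseteq Q_s$, there is a family $\cK'\subseteq Q_s$ of the same size, closed under subsets, with $\tr_{\cK'}\le\tr_\cK$. So a balanced family of a given size, if there is one, can be taken closed under subsets.

\begin{lem}
If $\psi_\cF$ has order $(b,k)$, then there is a balanced family of size $b$.
\end{lem}

\begin{proof}
For $b=1$, take $\{\emptyset\}$. Otherwise, pass to a sufficiently saturated elementary extension, which does not change $\psi$. Call a finite type \emph{large} if its subfamily admits every $T^n_{b,0}$. By Theorem \ref{thm:op}, this means that its shatter function has base $b$. By subadditivity, a large type has at least one large cell with respect to any finite tuple.

For large $p$, let $\Pi(p)$ be the set of families $\cK\subseteq Q_s$ of size $b$ such that, for some $\bar x\in X^s$, all cells of $p$ indexed by $\cK$ are large. For every $n$, some tuple has $b$ cells of $p$ admitting $T^n_{b,0}$. By the pigeonhole principle and saturation, $\Pi(p)\ne\emptyset$. Choose a large $p$ with $\Pi(p)$ minimal, and fix $\cK\in\Pi(p)$. Every large extension $p'$ of $p$ has $\Pi(p')\subseteq\Pi(p)$, and so $\cK\in\Pi(p')$.

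Given sets $U_i$ as in \eqref{eq:bal}, let $b'$ be its left-hand side. Let $p'$ be any large extension of $p$. We build a tuple in stages, starting from the empty one. At stage $i$, choose a large cell $p''$ of $p'$ for the current tuple, choose $\bar x$ witnessing $\cK\in\Pi(p'')$, and append $(x_j)_{j\in U_i}$. This splits $p''$ into at least $\tr_\cK(U_i)$ large cells, and every other large cell retains at least one. After padding, we have an $s$-tuple with at least $b'$ large cells in $p'$. Iterating gives $\psi(n)\ge(b')^n$, so $b'\le b$.
\end{proof}

\begin{lem}
If there is a balanced family of size $b<2^s$, then $(b,k)$ is an order for every $k\ge0$. So is $(2^s,0)$.
\end{lem}

\begin{proof}
The power set of an infinite set has order $(2^s,0)$. Let $\cK$ be balanced, closed under subsets, and of size $b<2^s$. Choose $*\in Q_s\setminus\cK$, and let $\Sigma=\cK\cup\{*\}$ and $X=\Sigma^{<\omega}\times[s]$. Regard an infinite word $F\in\Sigma^\omega$ as the set of pairs $(w,i)$ such that $w$ is a prefix of $F$ and the next letter of $F$ contains $i$. Let $\cG_k$ consist of the words with at most $k$ letters $*$, and let $\psi_k$ be its shatter function, with $\psi_{-1}=0$. Querying one letter at a time shows $\psi_k(n)\ge\sum_{i\le k}\binom nib^{n-i}$.

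Now take any $s$-tuple. List the distinct words $w_1,\dots,w_r$ occurring in it by nondecreasing length, and let $U_i$ be the set of indices paired with $w_i$. Add these groups of queries in order. The words with prefix $w_i$ lie in a single cell of the earlier groups, and all other words answer $\emptyset$ to the $i$-th group. As $\emptyset\in\cK$, that group increases the number of cells meeting $\cG_0$ by at most $\tr_\cK(U_i)-1$. By \eqref{eq:bal}, at most $b$ cells meet $\cG_0$.

Consider a word beginning with $w*$, where $w$ contains no $*$. It lies in the same cell as $w\emptyset\emptyset\cdots\in\cG_0$, unless $w$ is the longest $*$-free prefix of some $w_i$. So the cells of $\cG_k$ that miss $\cG_0$ are covered by at most $s$ families of the form $\{w{*}F:F\in\cG_{k-1}\}$. Each of these has shatter function $\psi_{k-1}$. Hence
\[
\psi_k(n+1)\le b\,\psi_k(n)+s2^s\,\psi_{k-1}(n),
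\]
and $\psi_k(n)=O(n^kb^n)$ by induction on $k$.
\end{proof}

\begin{lem}
The sizes of balanced families are exactly the numbers in \eqref{eq:bases}.
\end{lem}

\begin{proof}
We work with families $\cK$ closed under subsets, of size $b>1$. Then $t(U)=\tr_\cK(U)-1$ is the number of nonempty members contained in $U$.

Suppose that $\cK$ is balanced and $b<2s$. Some singleton $\{u\}$ lies in $\cK$. If some $\{v\}$ did not, the sets $[s]\setminus\{v\}$ and $\{u\}$ would violate \eqref{eq:bal}. So $t(U)=|U|+E(U)$, where $E(U)$ counts the members of size at least $2$ contained in $U$. Put $E=E([s])=b-1-s<s-1$. Then $\sum_iE(U_i)\le E$ whenever $\sum_i|U_i|=s$.

Let $G$ be the graph formed by the members of size $2$. If $G$ had a cycle of length $r$, then $\lfloor s/r\rfloor$ copies of it and one subpath would give $E\ge s-1$. So $G$ is a forest, and $\cK$ has no larger members. Let $r$ be the size of a largest component. There are at least $\lceil s/r\rceil$ components, so $E\le s-\lceil s/r\rceil$. Taking $\lceil s/r\rceil$ subtrees of a largest component, with $s$ vertices in total, gives the reverse inequality. Hence $b=2s+1-\lceil s/r\rceil$.

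Conversely, take a forest on $[s]$ with $\lceil s/r\rceil$ components, each of size at most $r$. Its vertices and edges, together with $\emptyset$, form a family of this size with $t(U)\le2|U|-\lceil|U|/r\rceil$. This implies \eqref{eq:bal}, where we may assume $\sum_i|U_i|=s$. The case $r=s$ gives $b=2s$. For $2s<b\le2^s$, it suffices to arrange that
\begin{equation}\label{eq:avg}
t(U)\le|U|(b-1)/s\qquad\text{for all }U\subsetneq[s].
\end{equation}

First suppose $b\le\chi(s,2)$. We need a graph on $[s]$ with $E=b-1-s\ge s$ edges and $E(U)\le|U|E/s$. Such graphs are classical (cf.\ \cite{GRR}), and here is a construction. If $E/s\ge(s-2)/2$, any graph will do. Otherwise, let $d_v=\lfloor vE/s\rfloor-\lfloor(v-1)E/s\rfloor$, so that $1\le d_v<s/2$. Join $v$ to $v+1,\dots,v+d_v$ modulo $s$, and charge these edges to $v$. A maximal cyclic interval of length $\ell$ in $U$ is charged fewer than $\ell E/s+1$ edges, one of which leaves $U$. This gives the required bound.

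Finally, suppose $\chi(s,j)<b\le\chi(s,j+1)$ with $j\ge2$. Let $\cK$ consist of all sets of size at most $j$ and $b-\chi(s,j)$ sets of size $j+1$. Choose the latter to minimize the sum of the squares of the vertex degrees. The degrees then differ by at most $1$: if that of $u$ exceeded that of $v$ by $2$ or more, we could replace $u$ by $v$ in some set and lower the sum. So the weights $W(v)=\sum_{v\in K\in\cK}1/|K|$ differ by at most $1/3$, and their average is $(b-1)/s$. Each $v\in U$ lies in a pair of $\cK$ not contained in $U$. Hence $t(U)\le\sum_{v\in U}(W(v)-\frac12)$, which gives \eqref{eq:avg}.
\end{proof}

\section{Conclusion and future work}

We have characterized the eventual values of thicket shatter functions, and their full range of values for classes of set systems. For a single set system, Theorem \ref{thm:classes} describes the whole function only up to a constant factor, and we do not have an exact description. Theorem \ref{thm:irregular} shows that the natural candidate, given by shifted families, is too small.

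The degree and leading coefficient of the thicket polynomial now both have descriptions in terms of types. We do not know similar descriptions of $m_{d-1},\dots,m_0$, even for projective varieties.

For $s\ge2$, we have found the orders of the $\mathrm{op}_s$ shatter functions but not the exponential polynomials themselves. The method of Section \ref{sec:poly} may not extend, since Leck \cite{Lec} showed that the related shadow problem has no extremal order over alphabets with three or more letters.

\begin{thebibliography}{99}
\bibitem{AC} R.~Ahlswede and N.~Cai. Shadows and isoperimetry under the sequence-subsequence relation. \emph{Combinatorica}, 17:11--29, 1997.
\bibitem{Alo} N.~Alon. On the density of sets of vectors. \emph{Discrete Math.}, 46:199--202, 1983.
\bibitem{Bha} S.~Bhaskar. Thicket density. \emph{J. Symb. Log.}, 86:110--127, 2021. arXiv:1702.03956.
\bibitem{Bol} B.~Bollob\'as. \emph{Combinatorics}. Cambridge University Press, 1986.
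\bibitem{CF} H.~Chase and J.~Freitag. Model theory and combinatorics of banned sequences. arXiv:1801.07640.
\bibitem{DD} T.-N.~Danh and D.~E.~Daykin. Ordering integer vectors for coordinate deletions. \emph{J. London Math. Soc.}, 55:417--426, 1997.
\bibitem{Fra} P.~Frankl. On the trace of finite sets. \emph{J. Combin. Theory Ser. A}, 34:41--45, 1983.
\bibitem{GGKM} B.~Ghazi, N.~Golowich, R.~Kumar, and P.~Manurangsi. Near-tight closure bounds for Littlestone and threshold dimensions. arXiv:2007.03668.
\bibitem{Got} G.~Gotzmann. Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes. \emph{Math. Z.}, 158:61--70, 1978.
\bibitem{GS} J.~Goubault-Larrecq and S.~Schmitz. Deciding piecewise testable separability for regular tree languages. In \emph{Proceedings of ICALP}, 2016.
\bibitem{GH} V.~Guingona and C.~D.~Hill. On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension. \emph{Ann. Pure Appl. Logic}, 166:502--525, 2015.
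\bibitem{GKNS} V.~Guingona, A.~Kolesnikov, J.~Nierwinski, and R.~Soucy. Littlestone and VC-dimension of families of zero sets. arXiv:2109.04805.
\bibitem{GRR} E.~Gy\H{o}ri, B.~Rothschild, and A.~Ruci\'nski. Every graph is contained in a sparsest possible balanced graph. \emph{Math. Proc. Cambridge Philos. Soc.}, 98:397--401, 1985.
\bibitem{Har} L.~H.~Harper. Optimal numberings and isoperimetric problems on graphs. \emph{J. Combin. Theory}, 1:385--393, 1966.
\bibitem{Kru} J.~B.~Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.}, 95:210--225, 1960.
\bibitem{Lec} U.~Leck. Nonexistence of a Kruskal--Katona type theorem for subword orders. \emph{Combinatorica}, 24:305--312, 2004.
\bibitem{Mac} F.~S.~Macaulay. Some properties of enumeration in the theory of modular systems. \emph{Proc. London Math. Soc.}, 26:531--555, 1927.
\bibitem{RST} A.~Rakhlin, K.~Sridharan, and A.~Tewari. Sequential complexities and uniform martingale laws of large numbers. \emph{Probab. Theory Related Fields}, 161:111--153, 2015.
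\bibitem{She} S.~Shelah. \emph{Classification Theory and the Number of Non-Isomorphic Models}. North-Holland, second edition, 1990.
\bibitem{Wal} R.~Walker. Tree dimension and the Sauer--Shelah dichotomy. arXiv:2203.12211.
\end{thebibliography}

\end{document}
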